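# A (4+ε)-Approximation for Steiner k-Edge-Connectivity in Almost-Linear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Given an undirected graph with $m$ edges, edge costs, a terminal set $U$ and an integer $k$, the Steiner $k$-edge-connected subgraph problem asks for a cheapest subgraph in which every two terminals are joined by $k$ edge-disjoint paths.

We give a randomized $(4+\varepsilon)$-approximation that runs in time $(k/\varepsilon)^{O(1)}m^{1+o(1)}$. Previously, a ratio independent of $k$ required iterative rounding, which solves a linear number of linear programs. The primal-dual algorithms lose a factor $\Omega(\log k)$ and take quadratic time.

The result rests on two components:

- an almost-linear time solver for the cut LP, built on an isolating lemma for minimum-cost flows, and
- a rounding procedure that never computes an extreme point, and instead perturbs the costs along cuts sampled from the dual solution.

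## 1 Introduction

Let $G=(V,E)$ be an undirected multigraph with $n$ vertices, $m$ edges and costs $c$, and let $U\subseteq V$. A *Steiner $k$-edge-connected subgraph* is a set of edges that contains $k$ edge-disjoint paths between any two vertices of $U$. No edge may be bought twice. Finding a cheapest such set is the uniform case of survivable network design with Steiner vertices. For $k=1$ it is the Steiner tree problem, and for $U=V$ it is the $k$-edge-connected spanning subgraph problem ($k$-ECSS).

Two approaches are known for general $k$ and $U$. The primal-dual method [WGMV95, GGP+94] achieves ratio $2(1+\frac12+\dots+\frac1k)$, and its fastest implementation takes quadratic time [GGW98]. Jain's iterative rounding [Jai01] achieves ratio 2. It may buy only one edge per linear program, however, and it needs extreme points or very accurate solutions [FKPS16].

Chalermsook et al. [CHN+22] pose the design of fast approximations for survivable network design as a goal. They name two obstacles: solving the implicit LP, and rounding it. Fast algorithms with a constant ratio are now known for $U=V$ [CHN+22, Zho26]. They reduce to packing spanning arborescences, and this reduction fails when there are Steiner vertices.

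**Our Contribution.** We overcome both obstacles for arbitrary terminal sets.

**Theorem 1.1.** *Given a feasible instance with polynomially bounded nonnegative integer costs and $\varepsilon>0$, a randomized algorithm computes in time $(k/\varepsilon)^{O(1)}m^{1+o(1)}$ a Steiner $k$-edge-connected subgraph whose cost is, with high probability, at most $4+\varepsilon$ times the optimum of the cut LP.*

The running time is almost linear whenever $k=m^{o(1)}$. To our knowledge, no subquadratic algorithm with a ratio independent of $k$ was known. For every fixed $k\ge4$, the theorem improves on both the ratio and the sparse-graph running time of the primal-dual algorithms.

The theorem does not reach Jain's ratio of 2, and it does not cover non-uniform requirements. The exponent of $k$ is a large constant that we have not tried to optimize.

**Technical Contribution.** Two ingredients may be useful elsewhere.

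1. *Isolating potentials.* For all terminals at once, we estimate the cost of sending $k$ units of flow to the other terminals. This takes polylogarithmically many minimum-cost flows and also yields dual solutions. It leads to an LP solver whose running time does not depend on $k$.

2. *Noise on sampled dual cuts.* A random objective makes the exact optimum an extreme point, but a fast solver is too inaccurate to notice independent noise on the edges. We place the noise on cuts sampled from the dual at several rates. We then prove that an approximate optimum is close to a face of small dimension, however the solver breaks ties.

### 1.1 Related Work

**Fast network design.** The table lists the closest results. The algorithms of [GGW98, Jai01, FKPS16] also handle non-uniform requirements. For $k=1$, ratio 2 is achievable in near-linear time [Meh88].

| Reference | Terminals | Ratio | Time |
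|---|---|---|---|
| [GGW98] | any | $2k-1$ | $O(k^2n^2+kn^2\sqrt{\log\log n})$ |
| [Jai01] | any | $2$ | $O(n)$ exact LPs |
| [FKPS16] | any | $2+\varepsilon$ | $O(m^2)$ LPs of accuracy $\varepsilon/m$ |
| [CHN+22] | $U=V$ | $2+\varepsilon$ | $\tilde O((m+k^2n^{1.5})/\varepsilon^2)$ |
| [Zho26] | $U=V$ | $2$ | $\tilde O(km+k^4n)$ |
| **This work** | any | $4+\varepsilon$ | $(k/\varepsilon)^{O(1)}m^{1+o(1)}$ |

**Isolating cuts.** Lemma 4.2 adapts the isolating cut lemma [LP20, AKT21] from sets to potentials. Amplifying a crude dual oracle by multiplicative weights is a standard method [AHK12, Zuz23]. Reducing the number of terminals by connecting each one to the others appears in [CK08a, CK08b].

**Random rounding in polytopes.** Brownian motion inside faces comes from Lovett and Meka [LM15]. Eldan and Singh [ES18] round by optimizing a Gaussian objective, and Jambulapati, Reis and Tian [JRT24] carry out partial coloring with approximate solvers. Those methods exploit a linear number of degrees of freedom. Our polytopes can have very few, and the sampled cuts address this. The counting in Lemma 5.2 builds on Jain's.

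## 2 Overview

We describe the algorithm from the top down. The proofs are presented in the opposite order.

### 2.1 Reducing the Number of Terminals (see Section 7)

Let $t=|U|$. Call a terminal *covered* if the edges bought so far contain $k$ edge-disjoint paths from it to the other terminals. When $\Omega(t)$ terminals are covered, one maximum flow finds $\Omega(t)$ terminals in expectation whose requirements are implied by the rest. So $O(\log m)$ phases suffice.

The ratio 4 comes from the following fact.

**Informal Lemma (see Lemma 5.2).** *If a feasible LP solution lies on a face of dimension at most $t/20$, then its edges of value at least $1/4$ cover $\Omega(t)$ terminals.*

### 2.2 Rounding Without Extreme Points (see Sections 5 and 6)

Suppose two terminals are joined by many long paths of equal cost. Independent noise averages out along each path, so an approximate solver may still spread its solution over all of them. The noise must be concentrated on a few edges, and the solver must be unable to avoid those edges. Cuts sampled from the dual have both properties: they are nearly tight, and every path crosses them.

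In the analysis we run a martingale from the computed solution $x$, in stages that go from dense samples to sparse ones. Each stage is driven by Brownian motion on one sample. If the martingale moved much on the sampled edges, a little more noise would lower the LP value by more than concavity allows. So it barely moves there, which forces the dimension of its face to drop.

On a face of small dimension, the fractional edges form few long paths, and the next, sparser sample sees them all. Hence the martingale barely moves on the unsampled edges either.

The final point satisfies the informal lemma, and its large edges were already large in $x$, except for a set of tiny cost. We finish covering the terminals by applying the same procedure to a much cheaper auxiliary LP.

### 2.3 Solving the LP (see Section 4)

The dual of a minimum-cost flow is a potential, that is, a nested family of cuts. As with isolating cuts, $O(\log t)$ bipartitions of the terminals confine these potentials to disjoint regions, at the price of half their depth. This gives a polylogarithmic approximation of the dual optimum, and multiplicative weights improves it to $1+\delta$.

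## 3 Preliminaries

**Graphs.** We write $\partial S$ for the edges with exactly one end in $S$, and $a^+=\max(a,0)$. For an edge set $F$, $\lambda_F(a,X)$ is the maximum number of edge-disjoint paths in $F$ from $a$ to $X$. We assume that $G$ is connected and loopless, $t=|U|\ge2$, $k\le m$ and $1/m\le\varepsilon\le1/10$. For smaller $\varepsilon$, Jain's algorithm is fast enough.

The set $F$ of *bought* edges initially contains the edges of cost zero, so all other costs are at least 1. Real inputs to subroutines are rounded to multiples of $1/\mathrm{poly}(m)$. The resulting errors are negligible.

**Cut families.** The symbol $\mathcal S$ denotes one of two families.

- The *Steiner family* consists of the sets that separate $U$. For this family we put $A=U$.
- The *isolating family* of $A\subseteq U$ consists of the sets $S$ with $S\cap U=\{a\}$ for some $a\in A$, and their complements.

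In both cases membership depends only on $S\cap U$.

**Fact 3.1.** *For $T,K\in\mathcal S$ there is $\hat T\in\{T,V\setminus T\}$ with $\hat T\cap K,\ \hat T\cup K\in\mathcal S$.*

*Proof.* In the Steiner family, two opposite corners of $T$ and $K$ contain terminals. In the isolating family, we may complement so that $T$ and $K$ each contain one terminal. Take $\hat T=T$ if it is the same terminal, and $\hat T=V\setminus T$ otherwise. ∎

**The cut LP.** Let $h_x(S)=x(\partial S)-k$ and
$$P(F)=\{x\in[0,1]^E:\ x_e=1\text{ for } e\in F,\ \ h_x(S)\ge0\text{ for } S\in\mathcal S\}.$$
Let $c(x)=\sum_{e\notin F}c_ex_e$, and let $\mathrm{LP}(F)$ be its minimum over $P(F)$. This value is either 0 or at least 1. A set $S\in\mathcal S$ is *tight* if $h_x(S)=0$. We write $\dim x$ for the dimension of the minimal face containing $x$.

The function $k\cdot\mathbf 1_{\mathcal S}$ is weakly supermodular, so Jain's uncrossing lemma applies.

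**Fact 3.2 ([Jai01]).** *For $x\in P(F)$ there is a laminar family $\mathcal L$ of tight sets, all avoiding a fixed terminal $\rho$, whose cut vectors on the fractional edges form a basis for the span of all tight cut vectors. Thus $\dim x$ is the number of fractional edges minus $|\mathcal L|$.*

**Weighted cut families.** For $y:\mathcal S\to\mathbb R_{\ge0}$, let $d_y(u,v)$ be the weight of the sets separating $u$ from $v$. Put $\ell_y(uv)=d_y(u,v)$ for each edge $uv$, and $h_y(x)=\sum_Sy_Sh_x(S)$.

**Flows.** Minimum-cost flows with polynomially bounded integer data, and optimal dual potentials for them, can be computed in time $m^{1+o(1)}$ [CKL+22, BNW22]. We also use the following theorem.

**Fact 3.3 (Lovász [Lov76], Cherkassky [Che77]).** *An edge set $F$ with unit capacities has a fractional packing of paths between distinct terminals in which, for every $a\in U$, the paths ending at $a$ have total value $\lambda_F(a,U\setminus\{a\})$.*

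**Multiplicative weights.** Given gain vectors $q^i\in[0,1]^E$ online, the Hedge algorithm chooses distributions $p^i$ such that, after $O(\gamma^{-2}\log m)$ steps, $\max_e\mathrm{avg}_i\,q^i_e\le\mathrm{avg}_i\langle p^i,q^i\rangle+\gamma$ [AHK12].

## 4 Solving the Cut LP

For $w\in[0,1]^E$, let $R(w)$ be the minimum of $c\cdot z$ over $0\le z\le1-w$ such that $(w+z)(\partial S)\ge k$ for all $S\in\mathcal S$. Then $\mathrm{LP}(F)=R(\mathbf 1_F)$. By LP duality, $R(w)$ is the maximum over $y\ge0$ of
$$g_w(y)=\sum_Sy_S\big(k-w(\partial S)\big)-\sum_e(1-w_e)\big(\ell_y(e)-c_e\big)^+ .$$

A potential $\pi:V\to\mathbb R_{\ge0}$ represents the family of its level sets $\{v:\pi(v)>s\}$ for $0\le s<\max\pi$, with weight $ds$. A *layer* is a sum of such families, with all level sets in $\mathcal S$, whose potentials have disjoint supports. It takes $O(n)$ space.

**Theorem 4.1.** *For costs in $[1,\mathrm{poly}(m)]$ and $\delta\ge1/\mathrm{poly}(m)$, we can compute $x\in P(F)$ and a sum $y$ of $\tilde O(\delta^{-2})$ layers such that $c(x)\le(1+\delta)\,g_{\mathbf 1_F}(y)$ with high probability. The time is $\delta^{-O(1)}m^{1+o(1)}$.*

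### 4.1 Isolating Potentials

Fix $w$ and $D\subseteq U$ with $|D|\ge2$. For $a\in D$, let $V_a$ be the minimum cost of raising $w$, within $[0,1]^E$, so that it supports a flow of value $k$ from $a$ to $D\setminus\{a\}$. Define
$$\mathcal E(\pi)=\sum_{e=uv}\Big(w_e|\pi(u)-\pi(v)|+(1-w_e)\big(|\pi(u)-\pi(v)|-c_e\big)^+\Big).$$
Minimizing $\mathcal E$ with some values prescribed is the dual of a minimum-cost flow problem.

Call $\pi:V\to[0,\Delta]$ an *$a$-potential of depth $\Delta$* if $\pi(a)=\Delta$ and $\pi=0$ on $D\setminus\{a\}$. Its *value* is $k\Delta-\mathcal E(\pi)$. This equals $g_w$ of its level sets, and it is at most $V_a$.

**Lemma 4.2.** *In time $m^{1+o(1)}$ we can compute, for each $a\in D$ and each power of two $\Delta\in[1/2,c(E)]$, an $a$-potential of depth $\Delta$ such that:*

1. *potentials of the same depth have disjoint supports, and*
2. *if $V_a>0$, one of the potentials of $a$ has value at least $V_a/K_0$, where $K_0=O(\log m)$.*

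*Proof.* Let $v_a(\Delta)$ be the best value at depth $\Delta$. By duality, $v_a(\Delta)$ is the minimum over $\varphi\ge0$ of $\Delta(k-\varphi)$ plus the cost of supporting flow $\varphi$. So $v_a$ is concave, $v_a(0)=0$, and its maximum is $V_a$.

The nonzero marginal costs of flow lie in $[1,c(E)]$. Hence $v_a$ is linear on $[0,1]$, and if $V_a>0$ its maximum is attained in $[1,c(E)]$. By concavity, some power of two $\Delta\ge1$ has $v_a(\Delta)\ge V_a/2$. Telescoping shows that for some $\Delta$ in our range,
$$v_a(2\Delta)-v_a(\Delta)\ge V_a/O(\log m).$$

Fix $\Delta$ and label $D$ by distinct strings of $O(\log m)$ signs. For each position $b$, compute $\pi^b:V\to[-\Delta,\Delta]$ minimizing $\mathcal E$ subject to $\pi^b(a)=a_b\Delta$ for all $a\in D$. The regions
$$R_a=\{v:\ a_b\pi^b(v)>0\text{ for all }b\}$$
are disjoint, and $R_a\cap D=\{a\}$. We output the best $a$-potential supported on $R_a$. After contracting $V\setminus R_a$, these problems have total size $O(m)$. It remains to exhibit one potential on $R_a$ of value at least $v_a(2\Delta)-v_a(\Delta)$.

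Take an optimal $a$-potential of depth $2\Delta$ and subtract $\Delta$ from it. Call the result $p$, and put $q=a_b\pi^b$. Each term of $\mathcal E$ is a convex function of a difference, so
$$\mathcal E(p\wedge q)+\mathcal E(p\vee q)\le\mathcal E(p)+\mathcal E(q).$$
On $D$, the function $p\vee q$ agrees with $q$, and $p\wedge q$ agrees with $p$. Optimality of $q$ gives $\mathcal E(p\wedge q)\le\mathcal E(p)$. Doing this for every $b$, we may assume that $p^+$ is supported on $R_a$.

Each term of $\mathcal E$ is superadditive in the absolute difference, so $\mathcal E(p)\ge\mathcal E(p^+)+\mathcal E(p\wedge0)$. Also $\Delta+(p\wedge0)$ is an $a$-potential of depth $\Delta$. Therefore $k\Delta-\mathcal E(p^+)\ge v_a(2\Delta)-v_a(\Delta)$. ∎

**Lemma 4.3.** *In time $m^{1+o(1)}$ we can find a layer $y$ that with high probability satisfies $g_w(y)\ge R(w)/K$, where $K=O(\log^3m)$.*

*Proof.* Apply Lemma 4.2 to a set $D$. For one depth, take the potentials of positive value, each with weight $1/2$. An edge meets at most two supports, so by convexity this layer has $g_w$ at least half the sum of their values. The best depth therefore achieves $\sum_aV_a/O(\log^2m)$.

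For the isolating family, take $D=U$ and use only the terminals $a\in A$. Here $R(w)\le\sum_{a\in A}V_a$, and we are done.

For the Steiner family, standard uncrossing gives an optimal dual supported on a laminar family of sets avoiding $\rho$. Put a set in class $i$ if its number of terminals is in $(2^{i-1},2^i]$. No set of a class contains two disjoint sets of that class. So each class is a union of chains whose largest sets are disjoint. Since $g_w$ is subadditive, the chains $y^1,y^2,\dots$ of some class $i$ satisfy
$$G:=\sum_jg_w(y^j)^+\ge R(w)/O(\log m).$$

Let $D$ contain $\rho$ and each other terminal independently with probability $2^{-i-1}$. With probability at least $1/8$, all sets of chain $j$ meet $D$ in the same single terminal $a$. In that case $V_a\ge g_w(y^j)$ by weak duality. Thus $\sum_aV_a\ge G/16$ with probability at least $1/16$. We try every $i$, $O(\log m)$ times each, and keep the best layer. ∎

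### 4.2 From the Oracle to the LP

**Claim 4.4.** *Given $w$ and $B>0$, using $O(K^2\delta^{-2}\log m)$ calls to Lemma 4.3 we find one of the following:*

- *a vector $0\le z\le1-w$ with $c\cdot z\le B$ and $R(w+z)\le\delta B$, or*
- *a dual $y$ with $g_w(y)\ge B$.*

*Proof.* Run Hedge with $\gamma=\delta/K$. Given $p$, set $z_e=\min(Bp_e/c_e,\,1-w_e)$ and apply Lemma 4.3 to $w+z$, obtaining $y$. If $g_{w+z}(y)\le\gamma B$, return $z$.

Otherwise use the gains $q_e=\min(\ell_y(e)/c_e,1)$ if $z_e<1-w_e$, and $q_e=0$ if not. With $\nu_e=\ell_y(e)-q_ec_e\ge0$, we have
$$\gamma B<g_{w+z}(y)=\sum_Sy_S\big(k-w(\partial S)\big)-\sum_e(1-w_e)\nu_e-B\langle p,q\rangle .$$

Suppose we never return. Let bars denote averages over the steps, and put $\lambda=\overline{\langle p,q\rangle}+\gamma$. Then $\bar q_e\le\lambda$ for every $e$, so the dual $\bar y/\lambda$ loads $e$ by at most $c_e+\bar\nu_e/\lambda$. Averaging the displayed inequality gives $g_w(\bar y/\lambda)\ge B$. ∎

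*Proof of Theorem 4.1.* Let $w=\mathbf 1_F$. Start with the dual $y$ from Lemma 4.3 and with $B=g_w(y)$. If $B=0$, return $w$. Otherwise apply Claim 4.4 with budget $(1+\delta)B$. Whenever it returns a dual, keep that dual, multiply $B$ by $1+\delta$ and repeat. After $O(\delta^{-1}\log K)$ attempts we have $y$ with $g_w(y)\ge B$, and an increment of cost at most $(1+\delta)B$ that leaves $R\le2\delta B$.

Add the increment to $w$, and repeat the procedure to obtain further increments. After $O(\log m)$ repetitions we have $R(w)\le\delta$, at total cost $(1+O(\delta))B$. Costs are at least 1, so every cut is now short by at most $\delta$.

Set $x=\min(1,w/(1-\delta))$. If a cut has $j<k$ edges with $x_e=1$, its other edges contribute at least $(k-j-\delta)/(1-\delta)\ge k-j$. So $x$ is feasible. Rescaling $\delta$ completes the proof. ∎

## 5 Faces of Small Dimension

Fix $x\in P(F)$ and the family $\mathcal L$ of Fact 3.2. For a fractional edge put $\alpha_e=\min(x_e,1-x_e)$.

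The *atom* of $S\in\mathcal L$ is $S$ minus its children. The *root atom* consists of the vertices in no set of $\mathcal L$. The atoms partition $V$ and form a tree. An atom is *branching* if its set has at least two children, and *simple* if its set has at most one. The root atom is of neither kind. Every set of $\mathcal L$ contains a terminal, so at most $t$ atoms are branching.

The *degree* of an atom is the number of ends of fractional edges in it. By Fact 3.2,
$$\deg(\text{root})+\sum_{Z\ne\text{root}}(\deg Z-2)=2\dim x. \tag{1}$$

**Fact 5.1.** *A simple atom has degree at least 2. If its degree is 2, the two ends belong to distinct edges $e,e'$ with $\alpha_e=\alpha_{e'}$, and $|x'_e-x_e|=|x'_{e'}-x_{e'}|$ for every $x'$ in the minimal face of $x$.*

*Proof.* Subtract the constraint of the child, if there is one, from that of the set. This gives an equation $\sum\pm x_e=\text{integer}$ over the fractional edges with exactly one end in the atom. It is valid on the whole minimal face. It has at least one term by linear independence, and hence at least two. ∎

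### 5.1 Large Edges Cover Many Terminals

**Lemma 5.2.** *Let $1/\tau\ge4$ be an integer and $B=\{e:x_e\ge\tau\}$. At most $4(t+\dim x)/(1+1/\tau)$ terminals $a\in A$ have $\lambda_B(a,U\setminus\{a\})<k$.*

*Proof.* Call a fractional edge *thin* if $\alpha_e<\tau$. Obtain $\hat x$ from $x$ by rounding each thin edge to the nearest integer. Then $\hat x\le\mathbf 1_B$.

An atom is *quiet* if it has degree at most 4 and all its fractional edges are thin. An end of a thin edge is *charged* if it lies in an atom that is not quiet. Let $p(Y)$ be the sum of $\alpha_e$ over the charged ends in $Y$.

*Counting charged ends.* A simple atom of degree $d$ has at most $2(d-2)$ charged ends:

- For $d=2$ it has none, by Fact 5.1.
- For $d\in\{3,4\}$ it has at most $d-1$.
- For $d\ge5$ it has at most $d$.

Any other atom has at most $2d$. By (1), there are at most $4\dim x+4t$ charged ends in total.

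*Rounding inside one atom.* Let $Y$ lie in a single atom. Let $Q(\cdot)$ be a signed sum of the coordinates in $\partial Y$ plus an integer constant. We claim that
$$Q(x)\ge0\quad\Longrightarrow\quad Q(\hat x)\ge-p(Y). \tag{2}$$
If the atom is not quiet, rounding changes $Q$ by at most $p(Y)$. If it is quiet, $Q(\hat x)$ is an integer greater than $-4\tau\ge-1$.

*Isolating sets.* We show by induction on $|T|$ that
$$T\cap U=\{a\},\ a\in A\quad\Longrightarrow\quad\hat x(\partial T)+p(T)\ge k. \tag{3}$$
If $T$ lies inside the atom of $a$, apply (2) to $Q(x)=h_x(T)$.

Otherwise, among the atoms meeting $T$, choose $Z$ farthest in the tree from the atom of $a$. Delete the tree edge leading from $Z$ toward $a$, and let $K$ be the union of the atoms on the side of $Z$. Then $K$ is tight. The set $Y=T\cap K$ lies in $Z$ and contains no terminal, so $K\setminus Y\in\mathcal S$. Writing $x(Y,Y')$ for the value of the edges between $Y$ and $Y'$, we get
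$$Q(x):=x(Y,K\setminus Y)-x(Y,V\setminus K)=h_x(K\setminus Y)\ge0.$$
Since $K\setminus Y$ avoids $T$ and $T\setminus Y$ avoids $K$, (2) gives
$$\hat x(\partial T)-\hat x(\partial(T\setminus Y))\ge Q(\hat x)\ge-p(Y).$$
Now (3) follows from the induction hypothesis for $T\setminus Y$.

*Conclusion.* For each $a\in A$ with $\lambda_B(a,U\setminus\{a\})<k$, let $T_a$ be the inclusion-minimal minimum cut in $B$ that isolates $a$. These sets are disjoint by posimodularity. By (3), $p(T_a)\ge1$, so $T_a$ contains at least $1+1/\tau$ charged ends. ∎

### 5.2 Sampled Cuts Detect Movement

Let $y$ be a sum of layers and $W>0$. A *$W$-sample* $\mu$ of $y$ is drawn as follows. For each potential $\pi$, pick an independent uniform offset $o\in[0,W)$. Give weight $W$ to each level set $\{\pi>o+iW\}$ with $i\in\mathbb Z_{\ge0}$ and $o+iW<\max\pi$.

Then $\mathbb E\mu=y$, and each load $\ell_\mu(e)$ is a multiple of $W$. All loads can be computed in $O(m)$ time per layer. The contribution of one potential to $d_\mu(u,v)/W$ is a constant plus a Bernoulli variable. So by the Chernoff bound, with high probability
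$$d_y(u,v)\le2d_\mu(u,v)+O(W\log m)\quad\text{for all }u,v\in V. \tag{4}$$

Condition (4) does not mention $x$. The next lemma therefore applies even when $x$ is chosen after $\mu$.

**Lemma 5.3.** *Assume (4). Let $X$ be a random point of $P(F)$ with mean $x$, and let $z_e=\mathbb E(X_e-x_e)^2$. Then*
$$\sum_e\ell_y(e)z_e\le2\sum_e\ell_\mu(e)z_e+2\sum_{e:\,x_e\ge1/2}\ell_y(e)z_e+h_y(x)+2h_\mu(x)+O(kW\log m)(t+\dim x).$$

*Proof.* The point $X$ lies in the minimal face of $x$. So $z$ vanishes on integral edges, and $z_e\le\alpha_e$ on fractional ones.

Call an atom a *series atom* if it is simple, has degree 2 and contains no terminal. A *section* is a maximal chain $S_0\subset\dots\subset S_p$ in $\mathcal L$, with $p\ge1$, such that each $Z_i=S_i\setminus S_{i-1}$ is a series atom. Its *region* is $S_p\setminus S_0$. The regions of different sections are disjoint.

By (1), the atoms that are not series atoms have total number and total degree $O(t+\dim x)$. Hence there are $O(t+\dim x)$ sections.

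**Step 1: Splitting a cut among the sections.** Let $T\in\mathcal S$. We claim that in each region we can choose a set $Y$, equal to the part of the region inside $T$ or to the part outside $T$, such that
$$\sum_{\text{sections}}h_x(S_0\cup Y)\le h_x(T). \tag{5}$$

We prove this for every collection of sections, by induction on its size. Pick one section. Fact 3.1 for $T$ and $S_p$ gives $T_1=\hat T\cap S_p$ and $T_2=\hat T\cup S_p$ in $\mathcal S$. Now apply Fact 3.1 to $T_1$ and $S_0$. It cannot select $V\setminus T_1$, because $(V\setminus T_1)\cup S_0$ contains all terminals. So $T_1\cap S_0$ and $T_1\cup S_0$ belong to $\mathcal S$. By submodularity and tightness,
$$h_x(T)\ge h_x(T_2)+h_x(T_1\cap S_0)+h_x(T_1\cup S_0).$$
The last term is the one required for this section. Every other region lies inside $S_0$ or outside $S_p$, where $T_1\cap S_0$ or $T_2$, respectively, agrees with $\hat T$. Apply the induction hypothesis to these two sets.

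Within a section, call an edge from $Z_i$ to $Z_j$ with $i<j$ *backward* if its end in $Z_j$ is in $Y$ and its other end is not. Counting edge by edge gives
$$h_x(S_0\cup Y)=\sum_{i=1}^ph_x\big(S_{i-1}\cup(Y\cap Z_i)\big)+2x(\text{backward edges}). \tag{6}$$
Each set in this sum belongs to $\mathcal S$, so its term is nonnegative. Suppose $Y$ separates the two edge ends in $Z_i$. Then the fractional boundary of the $i$-th set differs from that of $S_{i-1}$ in exactly one edge $e$. So its term is congruent to $\pm x_e$ modulo 1, and is at least $\alpha_e$.

**Step 2: Paths.** Call a fractional edge *low* if $x_e<1/2$ and *high* if $x_e>1/2$. In each section, consider the low and high edges with both ends in the region. Direct the low ones toward larger indices and the high ones toward smaller indices.

Suppose two such edges meet in a series atom. By the equation in Fact 5.1, either they have equal values and lie on opposite sides of the atom, or their values sum to 1 and they lie on the same side. In both cases one enters the atom and the other leaves it. Join the head of the first to the tail of the second by an auxiliary arc, called a *jump*.

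The edges and jumps form directed paths and cycles. On each such $P$, the quantities $\alpha$ and $z$ have constant values $\alpha_P$ and $z_P$. Let $u_P$ and $v_P$ be the ends of $P$, taken to be equal if $P$ is a cycle. Treat each remaining low edge as a path of its own.

Every path inside a section ends next to a fractional edge that leaves the region and has the same $\alpha$. The edges leaving a region have total value at most $x(\partial S_0)+x(\partial S_p)=2k$. Each remaining low edge either leaves a region or has an end in an atom that is not a series atom. Therefore
$$\sum_{P:\,u_P\ne v_P}z_P=O\big(k(t+\dim x)\big). \tag{7}$$

**Step 3: Crossings.** Fix $T\in\mathcal S$. For each $P$ define:

- $a_P$ and $b_P$, the numbers of low and high edges of $P$ in $\partial T$;
- $s_P\in\{0,1\}$, which indicates whether $T$ separates $u_P$ from $v_P$;
- $r_P$, the number of jumps of $P$ cut by $T$ plus twice the number of its backward low edges. For the remaining low edges, $r_P=0$.

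By (5) and (6), $\sum_Pz_Pr_P\le\sum_P\alpha_Pr_P\le h_x(T)$.

A directed walk leaves $Y$ at most $s_P$ more times than it enters $Y$, and the low edges entering $Y$ are exactly the backward ones. Also, a walk must cross $T$ if $T$ separates its ends. So
$$a_P\le s_P+b_P+r_P\qquad\text{and}\qquad s_P\le a_P+b_P+r_P.$$
Multiply by $z_P$ and sum over $P$. Summing the first inequality against $y$ and the second against $\mu$ gives
$$\sum_{e\text{ low}}\ell_y(e)z_e\le\sum_Pz_Pd_y(u_P,v_P)+\sum_{e\text{ high}}\ell_y(e)z_e+h_y(x),$$
$$\sum_Pz_Pd_\mu(u_P,v_P)\le\sum_e\ell_\mu(e)z_e+h_\mu(x).$$
Combine these using (4) and (7), and add the edges with $x_e\ge1/2$ to both sides. ∎

## 6 Rounding by Noise on Sampled Cuts

We use the parameters
$$M=2^{\lceil\sqrt{\log m}\rceil},\qquad L=\lceil\sqrt{\log m}\rceil+1,\qquad H=\big\lceil Ck\,9^LM\varepsilon^{-2}\log^5m\big\rceil,$$
where logarithms are binary and $C$ is a large constant. Thus $H=k\varepsilon^{-2}m^{o(1)}$. Put
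$$\beta=H^{-11},\qquad\sigma=H^{-13},\qquad\delta=H^{-36}.$$

**Theorem 6.1.** *Let $1/\tau$ be an integer with $4\le1/\tau=O(\log m)$. In time $H^{O(1)}m^{1+o(1)}$, the procedure $\mathrm{Round}(\mathcal S,\tau)$ enlarges $F$ to a set $F'$ such that, with probability at least $1-1/H$:*

1. $(1-\varepsilon)\tau\cdot c(F'\setminus F)\le\mathrm{LP}(F)-\mathrm{LP}(F')+\mathrm{LP}(F)/H$.
2. *There is $B\supseteq F'$ with $c(B\setminus F')\le\mathrm{LP}(F)/H$ such that all but at most $4.2t/(1+1/\tau)$ terminals $a\in A$ have $\lambda_B(a,U\setminus\{a\})\ge k$.*

The procedure does not compute $B$.

**Algorithm 1: Round$(\mathcal S,\tau)$.** Repeat the following steps.

1. Apply Theorem 4.1, obtaining $x^0$ and $y$. Put $\Lambda=g_{\mathbf 1_F}(y)$ and $\ell=\ell_y$. Stop if $\Lambda=0$.
2. Buy every unbought edge with $\ell(e)>2c_e$ and $x^0_e\ge1/2$, and raise $x^0_e$ to 1 on these edges. Let $E'$ be the set of edges still unbought.
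3. For $j=1,\dots,L$, draw a $W_j$-sample $\mu_j$ of $y$, where $W_j=H^{-2}M^{j-L}\Lambda/t$. Draw independent standard Gaussians $\xi_{j,e}$.
4. Apply Theorem 4.1 with the following costs on $E'$, obtaining $x$:
$$c_e+\sum_j(1+\beta\xi_{j,e})\,\ell_{\mu_j}(e).$$
5. Buy every $e\in E'$ with $x_e\ge(1-\varepsilon)\tau$. Stop if the total original cost of these edges is at most $H^{-2}\Lambda$.

We abort if some $|\xi_{j,e}|$ exceeds $H$, or if the number of iterations exceeds the bound proved below.

### 6.1 Analysis of One Iteration

Let $F$ be the bought set at the start of the iteration, and let $P'$ be the polytope after step 2. For $x'\in P(F)$, expanding the definitions gives
$$\mathrm{gap}(x'):=c(x')-\Lambda=h_y(x')+\sum_{e\notin F}\Big(x'_e(c_e-\ell(e))^++(1-x'_e)(\ell(e)-c_e)^+\Big). \tag{8}$$
All terms on the right are nonnegative.

Initially $\mathrm{gap}(x^0)\le\delta\Lambda$. The edges bought in step 2 have $c_e<\ell(e)-c_e$, so that step at most doubles the gap. The edges of $E'$ with $\ell(e)>2c_e$ have $x^0_e<1/2$, so by (8) their total load is at most $4\delta\Lambda$. Hence
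$$\ell(Q)\le2c(Q)+4\delta\Lambda\ \text{ for all }Q\subseteq E',\qquad\sum_{e\in E'}\ell(e)x^0_e\le3\Lambda. \tag{9}$$

For $x'\in P'$ define
$$\Phi(x')=\mathrm{gap}(x')+\sum_jh_{\mu_j}(x'),\qquad N_\xi(x')=\sum_j\sum_{e\in E'}\xi_{j,e}\,\ell_{\mu_j}(e)\,x'_e.$$
Up to an additive constant, step 4 minimizes $\Phi+\beta N_\xi$.

By Markov's inequality, with probability $1-O(H^{-4})$ all samples satisfy (4) and
$$\Phi(x^0)\le\delta H^5\Lambda,\qquad\sum_j\sum_{e\in E'}\ell_{\mu_j}(e)x^0_e\le H^5\Lambda.$$
Fix such samples. Between $x^0$ and $x'$, the last sum changes by the same amount as $\sum_jh_{\mu_j}$. So
$$|N_\xi(x')|\le\|\xi\|_\infty\big(H^5\Lambda+\Phi(x')\big). \tag{10}$$

The LP in step 4 has value at most $3H^5\Lambda$. Therefore
$$\Phi(x)+\beta N_\xi(x)\le\min_{P'}(\Phi+\beta N_\xi)+3\delta H^5\Lambda. \tag{11}$$
If $\|\xi\|_\infty>H$ or the solver fails, we let $x$ denote an exact minimizer for the purpose of the analysis. These events have probability at most $H^{-4}$. Outside them, comparing with $x^0$ and using (10) gives
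$$\Phi(x)\le H^{-4}\Lambda. \tag{12}$$

**The martingale.** We define random points $x=X^0,X^1,\dots,X^L$ of $P'$. They are used only in the analysis. Let $E_j=\{e\in E':\ell_{\mu_j}(e)>0\}$. Stage $j$ leads from $X^{j-1}$ to $X^j$ in two moves.

First, move to a random vertex, with mean $X^{j-1}$, of the polytope of points of $P'$ that agree with $X^{j-1}$ on $E_j$. At such a vertex, every direction within its minimal face of $P'$ is determined by its coordinates in $E_j$. This remains true on subfaces.

Second, take a fresh standard Brownian motion $\mathcal B_s$ in $\mathbb R^{E'}$, for $0\le s\le1$. Move the coordinates in $E_j$ by $\Pi_s\,d\mathcal B_s$, where $\Pi_s$ is the orthogonal projection onto the directions of the current minimal face, restricted to $E_j$. The other coordinates follow uniquely. Whenever the point reaches the boundary of its face, it continues in the smaller face. This happens at most $m$ times.

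The process is a bounded martingale. Put $\xi'_j=\mathcal B_1$. For $e\in E_j$, the Itô isometry gives
$$\mathbb E\big[\xi'_{j,e}(X^j_e-X^{j-1}_e)\big]=\mathbb E\int_0^1(\Pi_s)_{ee}\,ds=\mathbb E(X^j_e-X^{j-1}_e)^2. \tag{13}$$
With expectations taken over the martingale only, define
$$\Gamma_j=\sum_{e\in E_j}\ell_{\mu_j}(e)\,\mathbb E(X^j_e-X^{j-1}_e)^2,\qquad\Gamma=\sum_j\Gamma_j.$$
The trace of $\Pi_s$ is the dimension of the current face, which never increases. Also $\ell_{\mu_j}\ge W_j$ on $E_j$. Hence
$$W_j\,\mathbb E\dim X^j\le\Gamma_j. \tag{14}$$

**Claim 6.2.** *With probability at least $1-H^{-4}$ over $\xi$ and the solver, $\Gamma\le H^{-2}\Lambda/100$.*

*Proof.* The function $f(s)=\mathbb E_\xi\min_{P'}(\Phi+s\beta N_\xi)$ is concave. Evaluating at $x^0$ gives $f(1)\le\delta H^5\Lambda$.

By (10), the minimum for $s=2$ is at least $-2\beta H^6\Lambda$ whenever $\|\xi\|_\infty\le H$. The remaining event contributes negligibly, since the loads are polynomially bounded and the Gaussian tail at $H$ is superpolynomially small. So $f(1)-f(2)\le4\beta H^6\Lambda$. By concavity,
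$$f(1)-f\big(\sqrt{1+\sigma^2}\big)\le2\sigma^2\beta H^6\Lambda.$$

The vector $\xi'=(\xi'_1,\dots,\xi'_L)$ is a standard Gaussian independent of $\xi$. Thus $\xi-\sigma\xi'$ is distributed as $\sqrt{1+\sigma^2}\,\xi$. Given $x$, the vector $\xi'_j$ is independent of $X^{j-1}$, and the stages after $j$ have conditional mean zero. So (13) gives $\mathbb E[N_{\xi'}(X^L)\mid x]=\Gamma$.

The functions $\Phi$ and $N_\xi$ are affine, and $X^L$ has mean $x$. Using (11),
$$f\big(\sqrt{1+\sigma^2}\big)\le\mathbb E\big[\Phi(X^L)+\beta N_{\xi-\sigma\xi'}(X^L)\big]\le f(1)+3\delta H^5\Lambda-\beta\sigma\,\mathbb E\Gamma .$$
Therefore
$$\mathbb E\Gamma\le2\sigma H^6\Lambda+\frac{3\delta H^5\Lambda}{\beta\sigma}=5H^{-7}\Lambda.$$
Markov's inequality finishes the proof. ∎

Call the iteration *good* if both solver calls succeed, it does not abort, the samples are as above, and the bound of Claim 6.2 holds. This has probability $1-O(H^{-4})$.

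**Claim 6.3.** *If a good iteration stops in step 5, then property 2 of Theorem 6.1 holds.*

*Proof.* Let $v_j=\sum_{e\in E'}\ell(e)\,\mathbb E(X^j_e-X^{j-1}_e)^2$. Apply Lemma 5.3 at the point $X^{j-1}$, with the sample $\mu_j$ and the random point $X^j$, and take expectations. We bound the resulting terms in turn.

- The first term is $2\Gamma_j$.
- The slack terms are affine, so they contribute at most $2\Phi(x)$.
- For the last term, $W_jt\le H^{-2}\Lambda$. Also $W_1\dim X^0\le W_1m\le H^{-2}\Lambda$. For $j\ge2$, (14) gives $W_j\,\mathbb E\dim X^{j-1}\le M\Gamma_{j-1}$.
- For the second term, let $Q=\{e\in E':x_e\ge1/4\}$. The stopping rule and (9) give $\ell(Q)\le3H^{-2}\Lambda$. An edge outside $Q$ with $X^{j-1}_e\ge1/2$ has moved by at least $1/4$. Since $z_e\le1/4$ and martingale increments are orthogonal, this term is at most $\frac12\big(\ell(Q)+16\sum_{i<j}v_i\big)$.

Together these give
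$$v_j\le8\sum_{i<j}v_i+O(kM\log m)H^{-2}\Lambda,\qquad\text{so}\qquad\sum_jv_j\le O(9^LkM\log m)H^{-2}\Lambda.$$

Let $B=F'\cup\{e:X^L_e\ge\tau\}$. An edge $e\in B\setminus F'$ has moved by at least $\varepsilon\tau$, so
$$c_e\le\frac{\ell(e)(X^L_e-x_e)^2}{(\varepsilon\tau)^2}+\frac{X^L_e\,(c_e-\ell(e))^+}{\tau}.$$
By (8), (12) and the choice of $H$,
$$\mathbb E\,c(B\setminus F')\le\frac{\sum_jv_j}{(\varepsilon\tau)^2}+\frac{\Phi(x)}{\tau}\le\frac{\Lambda}{4H}.$$
By (14), $\mathbb E\dim X^L\le\Gamma/W_L\le t/100$.

Hence some outcome has both $c(B\setminus F')\le\Lambda/H$ and $\dim X^L\le t/20$. Apply Lemma 5.2 to that outcome. Finally, $\Lambda$ is at most the LP value at the start of the call. ∎

### 6.2 Cost and Running Time

*Proof of Theorem 6.1.* Consider a good iteration, and let $I$ be the set of edges it buys. By (12), $c(x)\le(1+H^{-4})\Lambda$. Every edge of $I$ has $x_e\ge(1-\varepsilon)\tau$, and raising these edges to 1 preserves feasibility. So
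$$\mathrm{LP}(F\cup I)\le(1+H^{-4})\,\mathrm{LP}(F)-(1-\varepsilon)\tau\,c(I). \tag{15}$$

If the iteration does not stop, then $c(I)>H^{-2}\Lambda$, and the LP value drops by a factor $1-\Omega(\tau H^{-2})$. A nonzero LP value lies in $[1,\mathrm{poly}(m)]$. So there are $O(H^2\log^2m)$ iterations, and all of them are good with probability at least $1-1/H$.

Summing (15) gives property 1. Property 2 follows from Claim 6.3, or with $B=F'$ if the procedure stops in step 1. Each iteration takes time $H^{O(1)}m^{1+o(1)}$ by Theorem 4.1. ∎

## 7 The Network Design Algorithm

From now on, $V_a$ is the quantity of Section 4.1 for $D=U$ and $w=\mathbf 1_F$, where $F$ is the current bought set. It is an integer, by the integrality of minimum-cost flows. It is zero exactly when $a$ is covered.

Lemma 4.2 gives estimates in $[V_a/K_0,V_a]$. Let $\mathrm{Select}(A,q)$ return the $q$ terminals of $A$ with the smallest estimates. Put $J=\lceil\log c(E)\rceil+1$ and $\eta=1/(50J)$.

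**Algorithm 2.** Repeat the following phase until $|U|=1$, and then return $F$.

1. Let $t=|U|$. Call $\mathrm{Round}$ on the Steiner family with $\tau=1/4$.
2. Set $A\gets\mathrm{Select}(U,\lceil0.16t\rceil)$.
3. Repeat $J$ times: call $\mathrm{Round}$ on the isolating family of $A$ with $\tau=\eta$, and set $A\gets\mathrm{Select}(A,|A|-\lfloor5\eta t\rfloor)$.
4. Abort if some terminal of $A$ has a nonzero estimate.
5. Form $D\subseteq A$ by sampling each terminal with probability $1/100$. In the graph $F$ with unit capacities, compute a minimum cut between a new source, joined to each terminal of $D$ with capacity $k/2$, and the sink set $U\setminus D$. Let $X\subseteq V$ be its source side. Remove $D\setminus X$ from $U$.

**Correctness Analysis.** Let $\mathrm{LP}_0$ be the optimum of the original cut LP. The LP value of the Steiner family never increases when $F$ grows or $U$ shrinks.

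**Claim 7.1.** *If all calls to $\mathrm{Round}$ in a phase succeed, then after step 3 we have $|A|\ge0.06t$, and all terminals of $A$ are covered. Step 3 costs $O(\log^2m)\,\mathrm{LP}_0/H$.*

*Proof.* Consider the set $B$ of Theorem 6.1 after a call to $\mathrm{Round}$, and apply Fact 3.3 to it. Each path has two ends. So the terminals covered by $B$ satisfy $\sum_aV_a\le2c(B\setminus F)$.

In step 1, $B$ misses at most $0.84t$ terminals. In step 3, it misses at most $5\eta t$ terminals of $A$. So in both cases $B$ covers at least as many candidates as $\mathrm{Select}$ keeps. Hence the selected set satisfies $\sum_{a\in A}V_a\le2K_0\,c(B\setminus F)$.

Let $\Psi_i$ be $\sum_{a\in A}V_a$ after $i$ repetitions in step 3. Then $\Psi_0\le2K_0\mathrm{LP}_0/H$. The isolating family of $A$ has LP value at most $\Psi_i$, so
$$\Psi_{i+1}\le2K_0\Psi_i/H\le\Psi_i/2.$$
Thus $\Psi_J<1$, and integrality gives $\Psi_J=0$.

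By property 1, step 3 costs at most $\sum_i2\Psi_i/\eta\le4\Psi_0/\eta$. It discards at most $5\eta tJ=t/10$ terminals. ∎

**Claim 7.2.** *After step 5, every superset of $F$ that is feasible for the new terminal set is feasible for the old one. If $|A|\ge0.06t$, the step removes at least $t/2000$ terminals in expectation.*

*Proof.* A maximum flow saturates the source edges of $D\setminus X$. So $F$ can simultaneously route $k/2$ units from each removed terminal to $U\setminus D$. In particular, some terminal remains.

Suppose a cut separates the old terminals but not the new ones. Then one side contains only removed terminals. If it contains at least two, the flow shows that $F$ has $k$ edges in the cut. If it contains one, the same holds because that terminal is covered.

For the count, fix the packing of Fact 3.3 in $F$. Call $a\in D$ *bad* if more than a quarter of the value of its paths goes to other terminals of $D$. Given that $a$ is sampled, this has probability at most $4/100$.

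Comparing $X$ with the empty source side gives $|F\cap\partial X|\le\frac k2|X\cap D|$. Each terminal of $X\cap D$ that is not bad sends at least $3k/4$ units across $\partial X$, on paths of its own. So at least a third of $X\cap D$ is bad. Therefore
$$\mathbb E|D\setminus X|\ge\frac{|A|}{100}\Big(1-\frac{12}{100}\Big)\ge\frac{t}{2000}.\qquad∎$$

*Proof of Theorem 1.1.* Abort after $O(\log m)$ phases, with a large enough constant. There are then $O(\log^2m)$ calls to $\mathrm{Round}$, each failing with probability at most $1/H$. By Claims 7.1 and 7.2, with probability at least $1/2$ all calls succeed and we reach $|U|=1$. Whenever we reach $|U|=1$, the output is feasible by Claim 7.2.

Sum property 1 of Theorem 6.1 over the executions of step 1. The LP values telescope, so these steps cost at most
$$\frac4{1-\varepsilon}\Big(1+\frac{O(\log m)}H\Big)\mathrm{LP}_0.$$
The executions of step 3 cost $O(\log^3m)\,\mathrm{LP}_0/H\le\varepsilon\,\mathrm{LP}_0$ in total. The overall cost is therefore $(4+O(\varepsilon))\mathrm{LP}_0$.

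The running time is $H^{O(1)}m^{1+o(1)}=(k/\varepsilon)^{O(1)}m^{1+o(1)}$. We repeat the algorithm $O(\log m)$ times, return the cheapest output, and rescale $\varepsilon$. ∎

**Remark 7.3.** The factor $k$ in $H$ comes only from (7), where it bounds the fractional value across a tight set. If the edges of cost zero already make the terminals $k_0$-edge-connected, that value is at most $k-k_0$. So raising the connectivity from $k_0$ to $k$ takes time $((k-k_0)/\varepsilon)^{O(1)}m^{1+o(1)}$, however large $k_0$ is.
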